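\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Strong Disorder Renormalization for the dynamics of the interacting XXZ chain: \\ validity to all orders and exact spin autocorrelation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Strong Disorder Renormalization for the unitary dynamics eliminates the fastest degree of freedom by second-order perturbation theory. In the random XXZ chain, the elimination of a strong interaction generates multi-spin terms that have not been controlled so far. We control them to all orders when the interaction and the hopping on each bond share the same random scale, with or without random fields. They matter only through one tunnelling amplitude per cluster of zero magnetization, and the resulting procedure is exact on all branches in the limit of infinite randomness. For a fixed, very broad disorder, we then determine the time-averaged local magnetization of the infinite chain. The error is uniform in time and in the initial state, and nothing is assumed on the level statistics. The infinite-temperature autocorrelation follows in closed form. At zero field, its plateau tends to $1/3$ as the disorder broadens, and the eigenstates have long-range spin-glass order.
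\end{abstract}

\maketitle

\section{Introduction}

The Strong Disorder Renormalization of random quantum spin chains \cite{fisher} was designed for ground states. It has been extended to the unitary dynamics by Vosk and Altman (RSRG-t) \cite{vosk} and to the excited eigenstates by Pekker et al.\ (RSRG-X) \cite{pekker}. Monthus \cite{monthus} has shown that both extensions follow from the first two orders of a high-frequency Floquet expansion. For the XXZ chain, she obtained the rules for the elimination of a field and of a hopping. The elimination of an interaction was excluded by assumption, because it generates terms of new types, and the validity of the flow was left to be tested. The closest other results are of two kinds:

(i) At zero field, Vasseur, Friedman, Parameswaran and Potter \cite{vfpp} found that a strong bond can bind two spins into a ``superspin'' with Ising couplings to its neighbors. They predicted spin-glass order at strong disorder for arbitrarily weak interactions. They turned to exact diagonalization because the higher-order terms that could flip the superspins are hard to track. Zhao, Garratt and Moore \cite{zgm} have developed a numerical second-order superspin procedure. Neither work bounds the neglected terms.

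(ii) On the rigorous side, Borgnia et al.\ \cite{borgnia} have amended Imbrie's construction \cite{imbrie} and extended it to the XXZ chain with random fields and weak hopping, under an unproved assumption on the level spacings. They remove this assumption for a mixed-field Ising chain with very weak links, by restoring the bonds in order of decreasing strength.

Here we include the elimination of interactions and prove that the procedure is asymptotically exact. We then solve the local spin dynamics of the infinite chain at very broad disorder, which proves the spin-glass order of \cite{vfpp} in that regime. Neither result requires fields, weak hopping, or an assumption on the spectrum.

Section \ref{sec_gen} defines the model and states the two results. The renormalization rules are given in section \ref{sec_rules} and justified to all orders in section \ref{sec_orders}. The infinite chain is treated in section \ref{sec_inf}, and its observables are computed in section \ref{sec_sol}. Section \ref{sec_conc} gathers our conclusions.

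\section{General principle and main results}
\label{sec_gen}

\subsection{Reminder on the elimination of the fastest degree of freedom}

Let $H=H_0+V$, where $H_0=\sum_m E_mP_m$ is the largest local term. The recipe of \cite{monthus} replaces $V$, in each level $m$, by
\begin{equation}
P_mVP_m+\sum_{m'\neq m}\frac{P_mVP_{m'}VP_m}{E_m-E_{m'}} .
\label{second}
\end{equation}
The projectors $P_m$ are the emergent Local Integrals of Motion, and a sequence of choices of $m$ is called a branch. A term neglected at one step may dominate later, when the energy scale has decreased. The smallness of $V$ at each step is therefore not enough to justify the iteration.

\subsection{Model and observable}

We consider the Hamiltonian of \cite{monthus},
\begin{equation}
H=\sum_j\left[h_j\sigma_j^z+\Delta_j\sigma_j^z\sigma_{j+1}^z+J_j(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y)\right],
\qquad J_j=u_j\omega_j,\quad \Delta_j=u_j'\omega_j,\quad h_j=v_j\nu_j .
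\end{equation}
The \emph{amplitudes} $u_j,u_j',v_j\in[-1,1]$ are independent, with fixed densities bounded by a constant $\rho\geq1$. The $u_j'$ may be confined to a small interval, so the interaction may be arbitrarily weak. The \emph{strengths} $\omega_j>0$ and $\nu_j\geq0$ carry the broad disorder and are independent of the amplitudes. Our observable is the time-averaged spin
\begin{equation}
\overline\sigma_T=\frac1T\int_0^T dt\, e^{iHt}\sigma_0^ze^{-iHt}.
\end{equation}

\subsection{Exactness of the renormalization at infinite randomness}

Let $\omega_j=\epsilon^{x_j}$ and $\nu_j=\epsilon^{y_j}$. The exponents are independent and positive with continuous laws, except that $y_j=\infty$ (no field) may have any probability. Exponential laws give the usual power-law disorder.

\medskip
\noindent{\bf Result 1.} \emph{Fix a chain of $N$ spins and a time $T=\epsilon^{-\zeta}$ with $\zeta>0$. Apply the procedure of section \ref{sec_rules} until all its couplings are much smaller than $1/T$. Let $\Pi_\beta$ be the projectors onto the branches, which do not depend on $\epsilon$. Almost surely, as $\epsilon\to0$, there is a unitary $U\to1$ such that}
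\begin{equation}
U^\dagger HU=\sum_\beta E_\beta\Pi_\beta+o(1/T),\qquad |E_\beta-E_{\beta'}|\gg1/T\quad(\beta\neq\beta').
\label{res1}
\end{equation}
\emph{In particular $\overline\sigma_T\to\sum_\beta\Pi_\beta\sigma_0^z\Pi_\beta$ in operator norm.}

\subsection{Dynamics of the infinite chain at all times}

For the second result the disorder is fixed. Given $\alpha>1$ and $\Gamma\geq2$, define
\begin{equation}
\Omega(p)=\exp\left(-e^{\Gamma G(p)}\right),\qquad G(p)=(1-p)^{-\alpha},\qquad \omega_j=\Omega(p_j),\qquad\nu_j=\Omega(q_j).
\label{broad}
\end{equation}
We call $p_j$ and $q_j$ the \emph{levels} of the couplings. They are independent, and the $p_j$ are uniform on $[0,1]$. The $q_j$ have a common law with density at most $\rho$ on $[0,1)$, and may equal $1$ (no field) with any probability. We set $\phi(p)={\rm Prob}(q_j>p)$. The level of the time $T$ is defined by $\Omega(p_T)=1/T$, that is
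\begin{equation}
1-p_T=\left(\frac{\Gamma}{\ln\ln T}\right)^{1/\alpha},
\end{equation}
with $p_T=0$ for $T<1/\Omega(0)$.

Let $I(p)$ be the interval connected to the origin by bonds of level at most $p$. A configuration of the $\sigma_j^z$ is \emph{erased at level} $p<1$ if it has zero magnetization on $I(p)$ and if $I(p)$ contains no field of level at most $p$. Let $\chi(p)$ be the projector onto the configurations that are not erased at any level up to $p$.

\medskip
\noindent{\bf Result 2.} \emph{There is a constant $\kappa$, depending only on $\alpha$ and $\rho$, such that for each $T$, with probability at least $1-\kappa/\Gamma$,}
\begin{equation}
\left\|\overline\sigma_T-\sigma_0^z\,\chi(p_T)\right\|\leq\kappa\,\Omega(0)^{1/3}.
\label{res2}
\end{equation}
\emph{This holds on the infinite chain and on any finite chain, where $T=\infty$ is allowed.}
\medskip

Since Eq.~\ref{res2} is an operator bound, it applies to every initial state. Below, $\kappa$ may change from line to line. Section \ref{sec_sol} derives the disorder-averaged autocorrelation, with ${\rm tr}$ the normalized trace:
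\begin{equation}
C(T)\equiv{\mathbb E}\,{\rm tr}(\sigma_0^z\overline\sigma_T)=1-\int_0^{p_T}dp\,\frac{(1-p)^2\phi(p)^2}{\left[1-p^2\phi(p)^2\right]^{5/2}}+O(1/\Gamma),
\label{auto}
\end{equation}
uniformly in $T$.

\section{Renormalization rules}
\label{sec_rules}

\subsection{Clusters and leading couplings}

Along a branch, the spins are grouped into clusters of three kinds. An \emph{active} cluster $a$ is a set of spins with fixed relative orientations. Its two states define Pauli matrices $X_a,Y_a,Z_a$, where $X_a$ reverses all its spins. Its \emph{charge} $Q_a$ is its magnetization in the state $Z_a=+1$. A \emph{frozen} cluster has been eliminated in an eigenstate of $Z_a$. An \emph{inert} cluster has zero charge and has been eliminated in an eigenstate of $X_a$.

The \emph{hull} of a cluster is the smallest interval containing it. The other sites of the hull belong to inert clusters. Two consecutive active clusters form a \emph{link} if no frozen cluster lies between them. The leading couplings are those of
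\begin{equation}
H_{lead}=\sum_a(h_aZ_a+\gamma_aX_a)+\sum_{{\rm links}\ \ell=(a,b)}\left[\Delta_\ell Z_aZ_b+J_\ell(X_aX_b+Y_aY_b)\right].
\label{lead}
\end{equation}
Initially each spin is an active cluster and $\gamma_a=0$. The hopping $J_\ell$ is either zero or of the same order as $\Delta_\ell$, and it can be nonzero only between two single spins. The tunnelling amplitude $\gamma_a$ can be nonzero only if $Q_a=0$.

At each step, $H_0$ is the largest field, link or tunnelling term. The indices $-$ and $+$ refer to the adjacent links and clusters on its left and right, and missing links have zero couplings. The sign $s=\pm1$ labels the branch. In every sum we keep the dominant power of $\epsilon$.

\subsection{Rule 1: the highest eigenfrequency comes from a field}

For $H_0=h_aZ_a$, the cluster is frozen in the state $Z_a=s$. Its two links disappear, and
\begin{equation}
h_\pm'=h_\pm+s\Delta_\pm .
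\end{equation}
The second-order hopping $J_-J_+/h_a$ of \cite{monthus} is much smaller than these two fields. It will turn out never to matter.

\subsection{Rule 2: the highest eigenfrequency comes from an interaction}

For a link with $J=0$, we have $H_0=\Delta Z_aZ_b$. In the level $Z_b=sZ_a$, the two clusters merge, with
\begin{equation}
Q'=Q_a+sQ_b,\qquad h'=h_a+sh_b,\qquad\Delta_-'=\Delta_-,\qquad\Delta_+'=s\Delta_+,\qquad J_\pm'=0 .
\end{equation}

\subsection{Rule 3: the highest eigenfrequency comes from a link with hopping}

The link joins two single spins $a,b$. The level $\{|++\rangle,|--\rangle\}$ has energy $\Delta$ and is treated by rule 2 with $s=+1$. In the states $(|+-\rangle+s|-+\rangle)/\sqrt2$, of energies $-\Delta+2sJ$, the pair is inert. The $\sigma^z$ terms connect these two states across the gap $4sJ$. The hoppings connect each of them to $|\pm\pm\rangle$ across the gap $2sJ-2\Delta$. Eq.~\ref{second} gives a new link and new fields:
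\begin{equation}
\Delta'=-\frac{\Delta_-\Delta_+}{2sJ},\qquad J'=\frac{J_-J_+}{J-s\Delta},\qquad h_\mp'=h_\mp\pm\frac{(h_a-h_b)\Delta_\mp}{2sJ}.
\end{equation}

\subsection{Rule 4: the highest eigenfrequency comes from a tunnelling amplitude}

For $H_0=\gamma_aX_a$, the cluster becomes inert in the state $X_a=s$. The perturbation $Z_aB$, with $B=h_a+\Delta_-Z_-+\Delta_+Z_+$, contributes $B^2/(2s\gamma_a)$, so that
\begin{equation}
\Delta'=\frac{\Delta_-\Delta_+}{s\gamma_a},\qquad J'=0,\qquad h_\pm'=h_\pm+\frac{h_a\Delta_\pm}{s\gamma_a}.
\end{equation}

Taken separately, these second-order formulas are known for the XXZ chain \cite{fisher,vosk,vfpp,monthus} or for the Ising chain in transverse and longitudinal fields \cite{fisher,peto}. The new statement is that no other coupling ever has to be eliminated, and that the rules for $h,\Delta,J$ receive no correction of the same order.

The amplitudes $\gamma_a$ are different. Reversing $m$ up spins followed by $m$ down spins takes $m^2$ hops, so they arise at arbitrarily high order. They are defined by the finite expansion of the next section. We have no closed formula for them, and the proof needs none.

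\section{Validity of the rules to all orders}
\label{sec_orders}

\subsection{The complete elimination step}

We write the effective Hamiltonian as a finite sum of \emph{terms}. A term is the product of an operator on the active clusters, a rational function of the amplitudes, and a monomial of total degree one in the strengths, with integer exponents. Almost surely, distinct monomials have distinct orders in $\epsilon$, none has the order of $1/T$, and a rational function of the amplitudes vanishes only if it vanishes identically. The symbols $\ll$ and $\lesssim$ compare orders in $\epsilon$.

Let $\Omega$ be the monomial of $H_0$ (in rule 4, $H_0$ is the dominant term of $\gamma_aX_a$). The \emph{weight} $w$ of a term is its monomial divided by $\Omega$. Suppose that all the terms of $V$ have $w\ll1$. We use the iterated Schrieffer-Wolff transformation \cite{sw}: conjugate by $e^S$, where $[S,H_0]$ cancels the part of $V$ that is off-diagonal in the levels of $H_0$, and repeat. Each repetition reduces the off-diagonal part by a fixed power of $\epsilon$, so finitely many make it $o(1/T)$. The first two orders reproduce Eq.~\ref{second}.

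We then project on a level of $H_0$. Multiples of the identity go into the energy of the branch. Terms that are $o(1/T)$ go into a remainder, which stays $o(1/T)$ under later conjugations. The leading $h,\Delta,J$ are kept whatever their size.

Each term carries an interval called its \emph{span}, initially its site or its bond. A new term is a nested commutator of $n\geq1$ terms of $V$, its \emph{factors}, divided by $n-1$ gaps of $H_0$. Its span is the smallest interval containing the spans of its factors and, for $n\geq2$, the span of $H_0$. A term \emph{meets} a cluster if its span intersects the hull, and \emph{covers} a link if it meets both ends. The construction has three immediate properties:
\begin{itemize}
\item The weight of a new term is the product of the weights of its factors.
\item Its monomial involves only strengths located in its span.
\item For $n\geq2$, its factors and $H_0$ are connected through the active clusters that they meet, because operators on different clusters commute.
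\end{itemize}

A term is \emph{biased} if a field was used to build it, or if it meets a frozen cluster. By induction, the unbiased terms commute with the reversal of all active clusters. An unbiased term meeting a single active cluster $a$ is thus proportional to $X_a$, and conservation of the magnetization requires $Q_a=0$. The sum of these terms defines $\gamma_aX_a$. In this sum we collect the terms with equal monomials and keep the span of one of them.

All the terms outside Eq.~\ref{lead} are called \emph{minor}. A minor term is biased or covers a link.

\subsection{Absence of ties and of cancellations}

Let $(r,r+1)$ be the bond just to the right of the hull of an active cluster $a$. No earlier $H_0$ had this bond in its span, since that step would have eliminated the site $r$ or extended its cluster across the bond. Hence $\omega_r$ has never been in a denominator. By connectedness, it occurs in the monomial of a term exactly when the span contains this bond. The same holds on the left of the hull.

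Consider two leading couplings that meet different sets of clusters. Say that the first meets $a$ and the second lies to the right of $a$. If their monomials were equal, the first would not contain $\omega_r$, and the two spans would be disjoint. The common monomial would then be $1$, which does not have degree one.

The monomials of $h_a$ and $\gamma_a$ also differ. By the rules, $h_a$ contains a field strength or the strength of a bond bordering a frozen hull, and no unbiased term does. The choice of $H_0$ is therefore unambiguous, and all the other leading terms have $w\ll1$.

It follows that the sums in rules 1 and 2, and the difference $h_a-h_b$ in rule 3, combine distinct monomials. In rule 3, the correction to $h_\mp$ contains the strength of the bond bordering the pair, and $h_\mp$ does not. None of these sums can cancel.

The remaining cases follow from a symmetry. Conjugation by $\prod_{i\leq j}\sigma_i^z$ reverses the sign of $u_j$ and changes nothing else. If the site $j$ is active, this operator acts as a constant on every eliminated cluster, so it preserves the branch. It also preserves all the $Z_a$. Thus every $h$ and $\Delta$ is even in $u_j$. On the other hand, $J_\ell$ is odd when $j$ is the left spin of $\ell$, and $\gamma_a$ is odd when $j$ is the first site of $a$. Consequently $J\neq\pm\Delta$, so the gaps in rule 3 are nonzero. A cancellation in rule 4 is also impossible, since it would equate the dominant term of $\gamma_a$ with the even quantity $-sh_a\Delta_\pm/h_\pm$.

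\subsection{Bounds on the minor terms}

Let $k_\ell\leq1$ be the weight of $\Delta_\ell$. For an active cluster $c$, define
\begin{equation}
F_c=\max_b\Big[w(h_b)\prod_{\ell\ {\rm between}\ b\ {\rm and}\ c}k_\ell\Big]\leq1,
\end{equation}
where $b$ runs over $c$ and the clusters joined to $c$ by a sequence of links. We claim that, at every step, each minor term satisfies
\begin{align}
w&\ll\prod_{\ell\ {\rm covered}}k_\ell&&\text{if it covers at least one link,}\label{ba}\\
w&\ll F_c&&\text{for each active cluster $c$ that it meets, if it is biased.}\label{bb}
\end{align}
These bounds give $w\ll1$ for all minor terms, which legitimizes the step. Initially there is no minor term. Assume the bounds before a step. All the new terms are then $\ll\Omega$, so the next scale $\Omega'$ satisfies $\lambda\equiv\Omega/\Omega'\gg1$. We first measure the new terms in the old unit $\Omega$, and then change the unit.

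\emph{Proof of Eq.~\ref{ba}.} In the old unit, a link created by rule 3 or 4 has $k$ equal to the product of the $k$ of the links that it replaces. Suppose that a new term covers $m\geq1$ new links. By connectedness, its factors and $H_0$ cover all the corresponding old links, so that $w\lesssim\prod k_\ell$. The two sides have the same order only if the factors are leading link terms, exactly one for each of these old links other than $H_0$.

The change of unit multiplies $w$ by $\lambda$ and $\prod k_\ell$ by $\lambda^m$. This proves Eq.~\ref{ba} for $m\geq2$. For $m=1$, the only exceptions are the projection of a leading link term, and the second-order product of the two links adjacent to a new inert cluster. These are the couplings $\Delta'$ and $J'$ of section \ref{sec_rules}, or unchanged leading couplings.

\emph{Proof of Eq.~\ref{bb}.} Suppose that a new biased term meets $c$. In rule 1, count $H_0$ as a biased factor of weight $1=F_a$ whenever the term meets $a$. Follow a connected sequence of factors from $c$ to the first biased one. The unbiased factors along the way, with $H_0$, cover all the links between $c$ and some cluster $b$ met by this biased factor. Hence
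\begin{equation}
w\lesssim F_b\prod_{\ell\ {\rm between}\ b\ {\rm and}\ c}k_\ell\lesssim F_c .
\end{equation}
Equality of the orders requires that the factors be one leading field and one leading term for each link (other than $H_0$) from this field to $c$.

Since no cancellation occurs, rules 1 to 4 leave $F_c$ unchanged in the old unit. The change of unit multiplies $w$ by $\lambda$. It multiplies $F_c$ by at least $\lambda$, and by at least $\lambda^2$ if the maximum defining the new $F_c$ is attained at some $b\neq c$. An exception to Eq.~\ref{bb} is therefore a term with $w$ of order $F_c$, none of whose links survives the step, either alone or as part of a new link. Its field sits on $c$ itself, or on an adjacent cluster or pair that has just been eliminated. Such a term is one of the contributions to $h_c'$ in section \ref{sec_rules}. This completes the induction.

\subsection{End of the procedure}

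Each step lowers the number of active clusters, so there are at most $N$ steps. When all the leading couplings are $o(1/T)$, so are the minor terms. Each generator $S$ acts within one branch and tends to zero, and $U$ is the product of the corresponding unitaries. Two branches that separate at a scale $\Omega\gg1/T$ differ in energy by a gap of order $\Omega$, since all later contributions are $\ll\Omega$. This proves Eq.~\ref{res1}. The remainder has no effect up to the time $T$, and the time average removes the matrix elements between different branches, which gives the limit of $\overline\sigma_T$.

Explicitly, $\Pi_\beta\sigma_0^z\Pi_\beta$ vanishes if the origin is inert in the branch $\beta$, and equals $\sigma_0^z\Pi_\beta$ otherwise. The limit of $\overline\sigma_T$ extends to the infinite chain when the $x_j$ are identically distributed with ${\rm Prob}(x_j>\zeta)>0$. Indeed, removing the nearest bond with $x_j>\zeta$ on each side changes $\overline\sigma_T$ by $o(1)$.

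\section{Infinite chain at very broad disorder}
\label{sec_inf}

At fixed disorder, an infinite chain contains regions where several couplings are comparable and the rules above fail. To prove Result 2 we follow only the interval $I(p)$, and use nothing about the pieces that join it except a crude bound on their level spacings. Restoring weak bonds one at a time is the strategy used for the Ising chain in \cite{borgnia}. Here we must also handle the exact degeneracy due to spin reversal, which is what erases the magnetization.

\subsection{A lower bound on the level spacings}

Fix the strengths. Take an interval of $n$ sites containing the origin, with all its bonds or all but one, and with any subset of its nonzero fields. Restrict the Hamiltonian to a sector of magnetization $M$. We call the sector \emph{exceptional} if a bond is missing, no field is present, and $M=0$.

We claim that, with probability at least $1-\kappa\Omega(0)$ over the amplitudes, all the non-exceptional sectors of all these Hamiltonians have a simple spectrum, with minimal spacing
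\begin{equation}
\delta\geq\omega_{min}^{\,16^n}.
\label{gap}
\end{equation}
Here $\omega_{min}\leq\Omega(0)$ is the smallest strength present. (If no coupling is present, these sectors are one-dimensional.)

We first show that the discriminant of such a sector is not the zero polynomial in $(J,\Delta,h)$. Suppose that all the bonds are present. At $J=0$ and generic $\Delta,h$, two configurations have the same energy only if there is no field and they are related by reversal. Thus, generically, each sector is simple, and different sectors share no level unless they are related by this symmetry. The only sector not settled by this argument is $M=0$ without field.

For this sector, take $\Delta_j=J_j$. We choose the couplings so that each level is a single $SU(2)$ multiplet, and so that the last spin has a nonzero Land\'e factor in each multiplet of spin $S>0$. This holds for one site. Add a site with a sufficiently weak bond. A singlet gives one doublet, and a multiplet $S>0$ splits at first order into $S\pm1/2$, because its Land\'e factor is nonzero. In the new multiplets of nonzero spin, the Land\'e factor of the added spin is close to $\pm1/(2S+1)$. The property thus propagates. Each multiplet has at most one state with $M=0$, so this sector is simple.

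If a bond is missing, multiply the couplings of one piece by a generic number. Two levels then coincide only if they coincide in each piece. The two states differ by the reversal of one or both pieces, and each reversed piece has no field and a nonzero magnetization. This preserves $M$ only in the exceptional sector.

The discriminant is therefore a nonzero homogeneous polynomial with integer coefficients, of degree $d\leq4^n$, in at most $3n$ variables. We use P\'olya's inequality \cite{polya}: for a monic polynomial $P$ of degree $m\geq1$, the real set $\{|P|\leq\eta^m\}$ has length at most $4\eta$. Apply it successively in each amplitude, each time to the leading coefficient left by the previous one. Outside an event of probability $12\rho n\eta$, the discriminant is at least $(\eta\,\omega_{min})^d$. All the energy differences are at most $8n$, so that
\begin{equation}
\delta\geq\left(\frac{\eta\,\omega_{min}}{8n}\right)^{4^n}.
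\end{equation}
Choose $\eta=4^{-n}\Omega(0)$. Since $\Omega(0)<1/32$, the bracket is at least $\omega_{min}^{n+2}$, which gives Eq.~\ref{gap}. There are at most $n^2(n+1)2^n$ choices of interval, missing bond, fields and sector. The failure probabilities thus sum to at most $\kappa\Omega(0)$.

\subsection{Separation of the levels}

Let $H(p)$ be the Hamiltonian on $I(p)$ made of the couplings of level at most $p$. It changes when a bond extends $I(p)$ or when a field appears in $I(p)$. We say that two levels $p'<p$ are \emph{$n$-separated} if $\Gamma[G(p)-G(p')]\geq4n$. Since $e^{4n}\geq3\cdot16^n$, this implies
\begin{equation}
\Omega(p)\leq\Omega(p')^{3\cdot16^n}.
\label{sep}
\end{equation}
We need two conditions, each with $n=|I(p)|$:

(a) Whenever $H(p)$ changes, $p$ is $n$-separated from the levels of the other couplings of $H(p)$.

(b) For $p=p_T$, the level $p$ is $n$-separated from the levels of all the couplings that touch $I(p)$, whether or not they belong to $H(p)$.

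Let $L_n(p)$ be the length of the set of levels that are not $n$-separated from $p$. The part above $p$ has length at most $4n(1-p)^{\alpha+1}/\Gamma$. If $4n/\Gamma\leq G(p)/2$, then $G'\geq(1-p)^{-\alpha-1}/4$ on the part below $p$. Otherwise $8n(1-p)^\alpha/\Gamma>1$. For an integer $m$ with $m(\alpha-1)>1$, we thus have in all cases
\begin{equation}
L_n(p)\leq\frac{20\,n(1-p)^{\alpha+1}}{\Gamma}+\left(\frac{8n(1-p)^\alpha}{\Gamma}\right)^m .
\end{equation}

There are $n$ intervals of size $n$ containing the origin, each with fewer than $4n^2$ ordered pairs of couplings. A violation of (a) requires one coupling at the level $p$ and another in the above set. It also requires the two boundary bonds to be above $p$, and at least $n-3$ other bonds to be below $p$. Using $\sum_nn^ip^{(n-3)_+}\leq\kappa(1-p)^{-i-1}$, its probability is at most
\begin{equation}
4\rho^2\int_0^1dp\,(1-p)^2\sum_nn^3p^{(n-3)_+}L_n(p)\leq\frac\kappa\Gamma\int_0^1dp\left[(1-p)^{\alpha-2}+(1-p)^{m(\alpha-1)-2}\right]\leq\frac\kappa\Gamma .
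\end{equation}
The convergence of this integral at $p=1$ is what makes Result 2 uniform in time. Similarly, (b) fails with probability at most
\begin{equation}
\kappa\sum_n\left[n^2(1-p)^2+n(1-p)\right]p^{(n-2)_+}L_n(p)\leq\frac\kappa\Gamma .
\end{equation}
On a finite chain, an interval that touches one end loses one factor $(1-p)$ and one factor $n$. The whole chain loses both factors $(1-p)$, one factor $n$ and the sum over $n$. The same bounds result.

\subsection{Elimination of the successive couplings}

Assume Eq.~\ref{gap} and the conditions (a) and (b). Let $D(p)$ be the infinite-time average of $\sigma_0^z$ under $H(p)$. Initially $D(0)=\sigma_0^z=\sigma_0^z\chi(0)$.

At a level where $H(p)$ changes, write $H(p)=H^-+W$. Here $W$ is the new coupling, with $\|W\|\leq3\Omega(p)$. The operator $H^-$ is the previous Hamiltonian, plus that of the disconnected piece being attached, if any. The average of $\sigma_0^z$ under $H^-$ is therefore exactly the previous operator, which we call $D^-$. All these operators conserve the magnetization $M$ of $I(p)$.

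In a non-exceptional sector of $H^-$, Eqs.~\ref{gap} and \ref{sep} give $\delta\geq\Omega(p)^{1/3}$, and we also have $2^n\leq\Omega(p)^{-1/3}$. In particular $\|W\|\leq\delta/4$. The resolvent identity on circles of radius $\delta/2$ shows that each eigenprojector moves by at most $4\|W\|/\delta$. The average is the sum of $P\sigma_0^zP$ over at most $2^n$ eigenprojectors $P$. In this sector, therefore,
\begin{equation}
\|D(p)-D^-\|\leq8\cdot2^n\frac{\|W\|}{\delta}\leq24\,\Omega(p)^{1/3},
\end{equation}
while $\chi$ does not change.

In the exceptional sector, $H(p)$ has all its bonds and no field, and $M=0$. Its spectrum is simple, so each eigenstate is even or odd under reversal, and $D(p)=0$ exactly. By definition $\chi(p)$ also vanishes in this sector.

The distance between $D$ and $\sigma_0^z\chi$ thus grows by at most $24\,\Omega(p)^{1/3}$ at each change. By Eq.~\ref{sep}, each of these successive values of $\Omega(p)$ is at most the $48$th power of the previous one. For all $p$ we obtain
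\begin{equation}
\|D(p)-\sigma_0^z\chi(p)\|\leq48\,\Omega(0)^{1/3}.
\end{equation}
This proves Result 2 for a finite chain at $T=\infty$.

For finite $T$, take $p=p_T$. By (b), the average up to $T$ under $H(p)$ differs from $D(p)$ by at most $2^{n+1}/(\delta T)\leq2\,\Omega(p)^{1/3}$. (For $p_T=0$ there is no difference.) The full Hamiltonian differs from $H(p)$ by terms acting outside $I(p)$, and by at most $n+2$ couplings that touch $I(p)$. By (b), each of the latter has norm at most $3\,\Omega(p)^{3\cdot16^n}$. Duhamel's formula bounds their effect on $\overline\sigma_T$ by $6(n+2)T\,\Omega(p)^{3\cdot16^n}\leq\Omega(0)$. This completes the proof of Result 2.

\section{Exact solution for the observables}
\label{sec_sol}

\subsection{Law of the first erasure}

Take $n$ independent uniform spins without fields, and add their $n-1$ bonds in a uniformly random order. A site is erased the first time that its interval has zero magnetization. Let $A_n(M)$ be the mean of the number of sites never erased, multiplied by the indicator that the total magnetization is $M$. Let $K_n$ be the mean number of sites erased at the last step, and $B_n(M)$ the binomial law of $M$. The last bond has a uniform position and separates two independent pieces, so that
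\begin{equation}
A_n(M)+K_n\delta_{M,0}=\frac2{n-1}\sum_{m=1}^{n-1}(A_m*B_{n-m})(M),\qquad A_n(0)=0,\qquad A_1=B_1 .
\end{equation}
These equations determine $A_n$ and $K_n$ uniquely. With $c=\cos\theta$, introduce
\begin{equation}
f(z,c)=\sum_{n\geq1}z^{n-1}\sum_MA_n(M)e^{iM\theta},\qquad K(z)=\sum_{n\geq2}(n-1)K_nz^{n-2}.
\end{equation}
The recursion becomes $\partial_zf+K=2cf/(1-zc)$ with $f(0,c)=c$. Its solution is
\begin{equation}
f(z,c)=\frac{c-N_0+2cN_1-c^2N_2}{(1-zc)^2},\qquad N_i(z)=\int_0^zdy\,y^iK(y).
\label{fsol}
\end{equation}
The condition $A_n(0)=0$ says that the average of $f$ over $\theta$ vanishes. With $R=\sqrt{1-z^2}$, the averages of $c^i/(1-zc)^2$ for $i=0,1,2$ are $R^{-3}$, $zR^{-3}$ and $(R^3-2R^2+1)/(z^2R^3)$. The condition thus reads
\begin{equation}
z-N_0+2zN_1-\frac{R^3-2R^2+1}{z^2}N_2=0 .
\label{cond}
\end{equation}
It is solved by
\begin{equation}
K(z)=(1-z^2)^{-5/2},\qquad N_0=\frac{z(3-2z^2)}{3R^3},\qquad N_1=\frac{1-R^3}{3R^3},\qquad N_2=\frac{z^3}{3R^3}.
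\end{equation}
Indeed, $3R^3/z$ times the left side of Eq.~\ref{cond} is then $2(z^2+R^2-1)=0$.

\subsection{Autocorrelation at infinite temperature}

By Result 2, $C(T)$ is, up to $O(1/\Gamma)$, the probability that a uniformly random configuration is not erased up to the level $p_T$. A given interval of $n$ sites is formed between $p$ and $p+dp$ with probability $(1-p)^2(n-1)p^{n-2}dp$, independently of the order of its inner bonds. It contains no field of lower level with probability $\phi(p)^n$, and in that case neither did its earlier subintervals. Summing over the position of the origin and over $n$, the first erasure has the density $(1-p)^2\phi^2K(p\phi)$. This is Eq.~\ref{auto}.

At zero field, $\phi=1$ and the integral is elementary:
\begin{equation}
C(T)=\frac13+\frac12\,\mu^{1/2}+\frac16\,\mu^{3/2}+O(1/\Gamma),\qquad\mu=\frac{1-p_T}{1+p_T}.
\label{third}
\end{equation}
The limit $T\to\infty$ exists by the mean ergodic theorem, and $C(\infty)=1/3+O(1/\Gamma)$. The value $1/3$ does not depend on $\alpha$ or on the laws of the amplitudes.

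\subsection{Quench from the N\'eel state}

At zero field, the N\'eel configuration is erased as soon as $I(p)$ has an even size. One of the two boundary bonds is added at the rate $2\,dp/(1-p)$. The attached piece has size $m$ with probability $(1-p)p^{m-1}$, so its size is odd with probability $1/(1+p)$. The staggered magnetization, averaged over time and disorder, is therefore
\begin{equation}
\exp\left(-\int_0^{p_T}\frac{2\,dp}{1-p^2}\right)+O(1/\Gamma)=\mu+O(1/\Gamma).
\end{equation}
The N\'eel order thus relaxes, up to $O(1/\Gamma)$, in line with the picture of Vosk and Altman \cite{vosk}. A typical configuration instead keeps one third of its spins.

\subsection{Spin-glass order of the eigenstates}

Consider a chain of $N$ spins at zero field. The joint eigenstates $|\psi\rangle$ of $H$ and $M$ are almost surely unique, and we study the Edwards-Anderson parameter
\begin{equation}
m_{EA}={\mathbb E}\,\frac1{2^NN^2}\sum_\psi\sum_{i,j}\langle\psi|\sigma_i^z\sigma_j^z|\psi\rangle^2 .
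\end{equation}
The numbers $\langle\psi|\sigma_j^z|\psi\rangle$ are the eigenvalues of the infinite-time average of $\sigma_j^z$. Let $\eta=\kappa\,\Omega(0)^{1/3}$. When Eq.~\ref{res2} holds at the site $j$, Weyl's inequality shows that a fraction at least ${\rm tr}\,\chi$ of them lie within $\eta$ of $\pm1$.

The mean of ${\rm tr}\,\chi$, summed over the sites, is $\sum_MA_N(M)$, the coefficient of $z^{N-1}$ in $f(z,1)$. By Eq.~\ref{fsol}, $(1-z)^2f(z,1)$ is the explicit function in Eq.~\ref{third}, with $p_T$ replaced by $z$. Apart from the pole $1/[3(1-z)^2]$, the singularities of $f(z,1)$ at $z=\pm1$ have the exponent $-3/2$. The coefficient is thus $N/3+O(\sqrt N)$.

The mean fraction of sites with $|\langle\psi|\sigma_j^z|\psi\rangle|\geq1-\eta$ is therefore at least $1/3-\kappa/\Gamma-O(N^{-1/2})$. Any two such sites have $|\langle\psi|\sigma_i^z\sigma_j^z|\psi\rangle|\geq1-2\eta$. Jensen's inequality then gives
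\begin{equation}
\liminf_{N\to\infty}m_{EA}\geq\frac19-\frac\kappa\Gamma .
\end{equation}
However weak the interaction is, the eigenstates have long-range spin-glass order once $\Gamma$ is large enough.

\section{Conclusion}
\label{sec_conc}

We have extended the renormalization of \cite{monthus} to the elimination of interactions and shown that it is exact on all branches at infinite randomness. The multi-spin terms obey the bounds of Eqs.~\ref{ba} and \ref{bb}, and act only through the tunnelling amplitudes of the clusters of zero charge. For the disorder of Eq.~\ref{broad}, the local magnetization of the infinite chain follows a combinatorial rule at all times. This rule gives the autocorrelation of Eq.~\ref{auto} and, at zero field, the plateau $1/3$ and spin-glass order.

The two results have different limitations. Result 1 covers power-law disorder, but it is a limit at fixed $N$ or fixed $\zeta$, and it leaves the tunnelling amplitudes without a closed formula. Result 2 is uniform in size and time, but it needs an extremely broad distribution, because Eq.~\ref{gap} is doubly exponential in $n$. Spin-glass order for power-law bonds of finite width, and localization for uniform bonds with bounded fields, are not settled here.

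\end{document}
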